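# A tent-function proof of the energy asymptotics of greedy sequences on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** López-García and Miña-Díaz found the asymptotics of the Riesz $s$-energy of greedy sequences on the unit circle, and proved that for $s>-1$ the limit points of the normalized energy fill an interval. We derive both theorems from one identity: the energy of the first $N$ points is $\sum_{k\ge0} w(N/2^k)L_s(2^k)$, where $w$ is a fixed continuous tent function and $L_s(M)$ is the energy of the regular $M$-gon. We also correct their formula at $s=1$ and answer their question about $s=-1$.

## 1. Introduction

Fix $s\ge-1$. Let $k_s(z,z')=|z-z'|^{-s}$ for $s\ne0$, and $k_0(z,z')=-\log|z-z'|$. A sequence $(a_n)_{n\ge0}$ on the unit circle is *greedy* if, for every $N\ge1$, the potential $\sum_{n<N}k_s(z,a_n)$ is optimal on the circle at $z=a_N$. Here *optimal* means minimal if $s\ge0$ and maximal if $s<0$. Put

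$$E_s(N)=\sum_{0\le i\ne j<N}k_s(a_i,a_j).$$

Let $L_s(M)$ be the same sum for the $M$-th roots of unity, so $L_s(1)=0$. Set

$$v_s=\frac{2^{-s}\,\Gamma(\frac{1-s}2)}{\sqrt\pi\,\Gamma(1-\frac s2)}\quad(s\ne1,3,5,\dots),\qquad c_s=\frac{2\zeta(s)}{(2\pi)^s}\quad(s\ne1).$$

For $N\ge2$ the normalized energy is

$$T_{N,s}=\begin{cases}
(E_{-1}(N)-v_{-1}N^2)/\log N,& s=-1,\\
(E_s(N)-v_sN^2)/N^{1+s},& 0<|s|<1,\\
(E_0(N)+N\log N)/N,& s=0,\\
(E_1(N)-\pi^{-1}N^2\log N)/N^2,& s=1,\\
E_s(N)/N^{1+s},& s>1.
\end{cases}$$

Throughout, $N=M_1+\dots+M_p$ is the binary expansion of $N$, where $M_1>\dots>M_p$ are powers of two. Write $r_i=\sum_{j>i}M_j$, $\theta_i=M_i/N$ and $\rho_i=r_i/N$. The quantities called $H(\eta(N);s)$, $K(\eta(N))$ and $R(\eta(N))$ in [1] are

$$\begin{aligned}
H_s(N)&=\sum_i\big(\theta_i^{s+1}+2(2^s-1)\theta_i^s\rho_i\big),\\
K(N)&=2\log2+\sum_i\big(\theta_i^2\log(\theta_i/4)+2\rho_i\theta_i\log\theta_i\big),\\
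R(N)&=-\sum_i\big(2(i-1)\log2+\log\theta_i\big)\theta_i .
\end{aligned}$$

We prove the two main theorems of [1], which are Theorems 1.1 and 1.3 there. Implied constants depend only on $s$, and $\gamma$ is Euler's constant.

**Theorem A.** *If $s>-1$ and $s\ne0,1$, then*

$$T_{N,s}=c_sH_s(N)+\begin{cases}
O(N^{-1-s}),&0<|s|<1,\\
O(N^{1-s}),&1<s<3,\ s\ne2,\\
O(N^{-2}),&s=2\text{ or }s>3,\\
O(N^{-2}\log N),&s=3.
\end{cases}$$

*Moreover,*

$$T_{N,0}=R(N),\qquad T_{N,-1}=-\frac\pi3\,\frac{H_{-1}(N)}{\log N}+O\Big(\frac1{\log N}\Big),$$

$$T_{N,1}=\frac1\pi\Big(\gamma+\log\frac2\pi+K(N)\Big)-\frac{\pi}{72}\,\frac{H_{-1}(N)}{N^2}+O(N^{-2}).\tag{1}$$

**Theorem B.** *For $s>-1$, the limit points of each of the sequences $H_s(N)$, $K(N)$, $R(N)$ and $T_{N,s}$ form a compact interval.*

**A correction.** In [1], formula (1) is stated without the term containing $H_{-1}$. That version is false: the term is $O(N^{-2}\log N)$ but not $O(N^{-2})$, as we show in Section 5. Every other assertion above is exactly as in [1].

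### Previous work

Białas-Cież and Calvi [3] described greedy configurations for $s=0$ through the binary expansion of $N$. Pausinger [6] treated general convex kernels. López-García and Wagner [4] and López-García and McCleary [5] expressed $E_s(N)$ through the binary digits of $N$, and showed that $T_{N,s}$ is bounded and divergent.

The only proof of Theorems A and B that I know is the one in [1]. It obtains Theorem A by inserting the expansion of $L_s$ due to Brauchart, Hardin and Saff [2] into the digit formula of [4, 5]. This takes separate boundedness estimates for $H$, $K$ and $R$, and a separate computation for odd $s$. The proof of Theorem B occupies Sections 3, 4 and 6 of [1] and has four steps:

1. Compactify the set of vectors $(\theta_i)$ in $\ell^\infty$ and extend $H,K,R$ to the closure.
2. Classify the vectors in the closure.
3. Check, for each of the three functions, that the two binary expansions of a dyadic rational give the same value.
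4. Deduce continuity in a real parameter by studying one-sided limits.

### What is new

We sum over all powers of two, rather than over those that occur in $N$. The coefficients then become values of one continuous function with values in $[0,1]$ (Lemma 1). The four steps above and the boundedness estimates reduce to one use of the Weierstrass M-test. Also, $K$ and $-R$ are derivatives of $H_s$ in $s$, so they need no separate analysis.

The only outside result we use is the expansion of [2] for equally spaced points, which plays the same role in [1]. The known digit formula is reproved within Lemma 2. The complete proof is Sections 2–4, and Section 5 contains further consequences.

The general idea of turning digit sums into series of continuous periodic functions is classical. See Delange [7], and Hwang, Janson and Tsai [8] for a related theory of divide-and-conquer recurrences.

## 2. The tent formula

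Let $w$ be the continuous $2$-periodic function with

$$w(x)=\max\{0,\ 1-2|x-1|\}\qquad(0\le x\le2).$$

Sums over $M$ always run over $\{2^k:k\in\mathbb Z\}$. For a function $g$ on this set, define

$$W_N[g]=\sum_M w(N/M)\,g(M).$$

Since $w$ vanishes on $[0,\frac12]$ and at the even integers, only the terms with $1\le M<2N$ contribute.

**Lemma 1.** *For every $g$ and every integer $N\ge1$,*

$$W_N[g]=\sum_i\Big(g(M_i)+\frac{r_i}{M_i}\big(g(2M_i)-2g(M_i)\big)\Big).$$

*Proof.* Fix $M$. Let $\varepsilon,\varepsilon'\in\{0,1\}$ be the binary digits of $N$ at the places $M$ and $M/2$. Write the sum of the $M_j$ smaller than $M/2$ as $tM/2$, so that $0\le t\le1$. Then

$$N/M\equiv\varepsilon+(\varepsilon'+t)/2\pmod 2 .$$

If $M_i=M$, then $r_i/M_i=(\varepsilon'+t)/2$. If $M_i=M/2$, then $r_i/M_i=t$. So the coefficient of $g(M)$ on the right side of the lemma is $\varepsilon(1-\varepsilon'-t)+\varepsilon't$. For $(\varepsilon,\varepsilon')=(0,0),(0,1),(1,0),(1,1)$ this equals $0,\ t,\ 1-t,\ 0$ respectively, and so does $w(N/M)$. ∎

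**Lemma 2.** *For every greedy sequence, $E_s(N)=W_N[L_s]$.*

*Proof.* An *$M$-gon* is a set $P=\{z:z^M=c\}$ with $|c|=1$ and $M\ge1$. The midpoints of its arcs form the $M$-gon $P^*=\{z:z^M=-c\}$.

The chord length $2\sin(t/2)$ is strictly concave on $(0,2\pi)$. Hence $k_s(1,e^{it})$ is strictly convex there if $s\ge0$, and strictly concave if $-1\le s<0$. The potential $\sum_{a\in P}k_s(z,a)$ inherits this property on each arc between consecutive vertices, and it is symmetric about the midpoint of the arc. At the vertices it is $+\infty$ if $s\ge0$ and continuous if $s<0$. So it is optimal exactly on $P^*$. Call its value there $u(M)$. Since $P\cup P^*$ is a $2M$-gon,

$$L_s(2M)=2L_s(M)+2Mu(M).\tag{2}$$

We claim that the first $N$ points split into $M_i$-gons $P_i$, $1\le i\le p$, with $P_j\subset P_i^*$ whenever $i<j$. This is clear for $N=1$. Assume it for $N$.

The set $P_p^*$ is $P_p$ rotated by $\pi/M_p$. For $i<p$ this angle is a multiple of $2\pi/M_i$, so $P_p^*\subset P_i^*$. Thus the potentials of $P_1,\dots,P_p$ have a common optimal point. The point $a_N$ optimizes their sum, so it optimizes each of them and lies in every $P_i^*$.

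Append the $1$-gon $\{a_N\}$ to the list. As long as the last two polygons have equal size, they have the form $P,P^*$, and we replace them by their union. This preserves the inclusions and performs the carries in the binary addition $N+1$. The claim follows.

The $r_i$ points in the polygons after $P_i$ all lie in $P_i^*$. Therefore

$$E_s(N)=\sum_i\big(L_s(M_i)+2r_iu(M_i)\big).$$

Now use (2) and Lemma 1. ∎

We next put $H$, $K$ and $R$ in the same form. The definition of $H_s$ gives

$$\partial_sH_s=\sum_i\Big(\big(\theta_i^{s+1}+2(2^s-1)\theta_i^s\rho_i\big)\log\theta_i+2^{s+1}(\log2)\,\theta_i^s\rho_i\Big).$$

Since $\sum\theta_i=1$, $\sum(\theta_i^2+2\theta_i\rho_i)=1$ and $\sum\rho_i=\sum(i-1)\theta_i$, we have

$$H_0=H_1=1,\qquad K=\partial_sH_s\big|_{s=1},\qquad R=-\partial_sH_s\big|_{s=0}.\tag{3}$$

Apply Lemma 1 to $g(M)=M^{s+1}$, and then differentiate the resulting finite sum at $s=1$ and $s=0$. This gives

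$$\begin{aligned}
W_N[M^{s+1}]&=N^{s+1}H_s(N),\\
W_N[M^2\log M]&=N^2\big(\log N+K(N)\big),\\
W_N[M\log M]&=N\big(\log N-R(N)\big).
\end{aligned}\tag{4}$$

In particular, $W_N[M]=N$ and $W_N[M^2]=N^2$.

## 3. Proof of Theorem B for $H$, $K$ and $R$

Let $s>-1$. By (4), each of $H_s(N)$, $K(N)$, $R(N)$ equals $F(N)$, where

$$F(x)=\sum_M w(x/M)\,\varphi(M/x)\qquad(x>0)\tag{5}$$

and $\varphi(t)$ is $t^{s+1}$, $t^2\log t$, $-t\log t$ respectively. In each case $\varphi$ is continuous and is $O(t^\delta)$ on $(0,2]$ for some $\delta>0$.

For $x\in[1,2]$ only the terms with $M\le2$ contribute, and they are $O(M^\delta)$ uniformly in $x$. By the M-test, $F$ is continuous on $[1,2]$. Replacing $M$ by $2M$ shows that $F(2x)=F(x)$.

Hence every $F(N)$ lies in the compact interval $F([1,2])$. Conversely, for $x\in[1,2]$ and $N_k=\lfloor2^kx\rfloor$ we have

$$F(N_k)=F(N_k/2^k)\longrightarrow F(x).$$

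So the sequence $F(N)$ is bounded, and its set of limit points is exactly $F([1,2])$. ∎

## 4. Proof of Theorem A, and of Theorem B for $T$

For $s=0$, the identity $\prod_{j=1}^{M-1}|1-e^{2\pi ij/M}|=M$ gives $L_0(M)=-M\log M$. Lemma 2 and (4) then give $T_{N,0}=R(N)$.

For $s\ne0$ we use the following result. Define $\beta_j(s)$ and $c_{s,j}$ by

$$\Big(\frac{\sin\pi z}{\pi z}\Big)^{-s}=\sum_{j\ge0}\beta_j(s)z^{2j},\qquad c_{s,j}=\frac{2\beta_j(s)\zeta(s-2j)}{(2\pi)^s},$$

so that $c_{s,0}=c_s$. Put $J=\lfloor(s+1)/2\rfloor$.

**Energy of the roots of unity** ([2, Theorems 1.1 and 1.3]). *If $s\ne0$ is not a positive odd integer, then*

$$L_s(M)=v_sM^2+\sum_{j=0}^Jc_{s,j}M^{1+s-2j}+O(M^{s-2J-1}).\tag{6}$$

*If $s=2m+1$ with $m\ge0$ an integer, then (6) holds with $v_sM^2$ and the term $j=m$ together replaced by $q_mM^2(\log M+b_m)$. Here $q_m$ and $b_m$ are explicit constants, with $q_0=1/\pi$ and $b_0=\gamma+\log(2/\pi)$.*

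Apply $W_N$ to (6). Since $s-2J-1<0$, the remainder is absolutely summable over $M=1,2,4,\dots$. Since $0\le w\le1$, it contributes $O(1)$. Lemma 2 and (4) therefore give the full expansion

$$E_s(N)=v_sN^2+\sum_{j=0}^Jc_{s,j}H_{s-2j}(N)\,N^{1+s-2j}+O(1).\tag{7}$$

For $s=2m+1>0$, the term $v_sN^2$ and the term $j=m$ are together replaced by $q_mN^2(\log N+b_m+K(N))$.

Every index $s-2j$ in (7) is at least $-1$. By Section 3, $K$ and each $H_a$ with $a>-1$ are bounded. Also $H_{-1}(N)=W_N[1]=O(\log N)$, by counting terms. We can now read off Theorem A.

* **$-1\le s<1$.** Here $J=0$, so $E_s(N)=v_sN^2+c_sH_s(N)N^{1+s}+O(1)$. For $s=-1$, note that $c_{-1}=-\pi/3$.
* **$s=1$.** Here $J=1$ and $c_{1,1}=\frac1\pi\cdot\frac{\pi^2}6\cdot\zeta(-1)=-\frac\pi{72}$. This gives (1).
* **$s>1$.** The terms with $j\ge1$ and the remainder are $O(N^{s-1})$. The term $v_sN^2$ is $O(N^2)$ and vanishes for $s=2$. For odd $s$ its replacement is $O(N^2\log N)$. Dividing by $N^{1+s}$ gives the three stated error terms.

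This proves Theorem A. In particular, for $s>-1$ the sequence $T_{N,s}$ differs by $o(1)$ from a fixed affine function of $H_s(N)$, $K(N)$ or $R(N)$. By Section 3 its limit points form a compact interval, which completes the proof of Theorem B. ∎

## 5. Further consequences

### The endpoint $s=-1$

Remark 1.4 of [1] leaves open whether the limit points of $T_{N,-1}$ form an interval. It places their minimum between $-\pi/(3\log2)$ and $-\pi/(9\log2)$.

**Theorem C.** *The set of limit points of $T_{N,-1}$ is $\big[-\frac{\pi}{9\log2},\,0\big]$.*

*Proof.* Let $\|x\|$ be the distance from $x$ to $\mathbb Z$. Then $w(x)=2\|x/2\|-\|x\|$, so

$$H_{-1}(N)=\sum_{k\ge0}w(N/2^k)=\sum_{k\ge1}\|N/2^k\|=:D(N).$$

In particular, $D(2^n)=1$ and $|D(N+1)-D(N)|\le1$. Summing the identity $2\|x\|+\|2x\|=\min\{1,4\|x\|\}$ over $x=N/2^k$, $k\ge1$, gives

$$3D(N)=\sum_{k\ge1}\min\{1,4\|N/2^k\|\}\le\sum_{k\ge1}\min\{1,4N/2^k\}\le\log_2N+4 .$$

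If $N=(4^n-1)/3$, the binary digits of $N$ alternate, so $\|N/2^k\|\ge\frac14$ for $1\le k\le2n$. For these $N$,

$$3D(N)\ge2n\ge\log_2N.\tag{8}$$

Thus $D(N)/\log N$ has lower limit $0$ and upper limit $1/(3\log2)$. Its consecutive differences tend to $0$, so every intermediate value is a limit point. Now apply Theorem A. ∎

The sum $D(N)$ is $N$ times the star discrepancy of the van der Corput sequence. The constant $1/(3\log2)$ is classical in that setting; see Béjian and Faure [9] and the survey [10].

### The extra term at $s=1$ is necessary

By (1) and (8), along $N=(4^n-1)/3$ we have

$$N^2\Big(T_{N,1}-\frac1\pi\big(\gamma+\log\tfrac2\pi+K(N)\big)\Big)\le-\frac{\pi}{216}\log_2N+O(1).$$

So if the $H_{-1}$ term is omitted from (1), the error is $O(N^{-2}\log N)$, and this order is sharp. The slip in [1] is in the last step of the proof of its Theorem 2.5, where $H(\eta(N);-1)$ is treated as bounded. For odd $s$, expansion (7) is the corrected form of that theorem.

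### The shape of the intervals

By (5), $s\mapsto H_s(N)$ is a combination of exponentials with nonnegative coefficients, so it is convex. (In [1], convexity is the subject of Section 5.) Together with (3), convexity gives:

* $H_s\le1$ for $0<s<1$;
* $H_s\ge1$ for $s<0$ and for $s>1$;
* $K\ge0$ and $R\ge0$.

Equality holds at $N=1$. All these inequalities are strict at $N=3$, because $H_s(3)=3^{-s-1}+\frac12(4/3)^{s+1}$ is strictly convex.

By Section 3, every value $F(N)$ is a limit point. So for $s>-1$, $s\ne0,1$, the interval for $H_s$ is nondegenerate and has $1$ as an endpoint. The intervals for $K$ and $R$ are nondegenerate and have left endpoint $0$.

Finally, the proof of Lemma 1 allows $t=1$. It therefore applies unchanged to any finite or infinite binary expansion of a real number $x>0$, provided $\sum_{M\le1}|g(M)|<\infty$. Hence the functions $\mathcal H(x,s)$, $\mathcal K(x)$ and $\mathcal R(x)$ that [1] constructs on $[\frac12,1]$ are the three series $F(1/x)$ of (5).
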